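# A short proof of the PBW theorem for quadratic Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jarvis, Rudolph and Yates proved a Poincaré–Birkhoff–Witt (PBW) theorem for superalgebras whose odd generators anticommute to quadratic polynomials in the even ones. We give a one-page proof. The odd generators act on $\Lambda V\otimes U(\mathfrak g)$ by exterior multiplication, and a single formula corrects this action one degree at a time. No Koszul deformation theorem, diamond lemma or analysis of overlaps is needed.

## 1. The theorem

Let $K$ be a field of characteristic zero. Let $\mathfrak g$ and $V$ be vector spaces with bases $x_1,\dots,x_n$ (the even generators) and $y_1,\dots,y_m$ (the odd generators). Put $L=\mathfrak g\oplus V$.

Suppose we are given a skew bilinear bracket on $\mathfrak g$, a bilinear map $\mathfrak g\times V\to V$ written $x\cdot v$, and a symmetric bilinear map $\kappa:V\times V\to T(\mathfrak g)$ of the form
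$$\kappa(v,w)=\sum_{r,s}d^{rs}(v,w)\,x_rx_s+b(v,w)+a(v,w).$$
Here $d^{rs}=d^{sr}$ and $a$ take values in $K$, and $b$ takes values in $\mathfrak g$. Put $d^s(v,w)=\sum_r d^{rs}(v,w)x_r\in\mathfrak g$.

Let $U$ be the quotient of the tensor algebra $T(L)$ by the relations
$$xx'-x'x=[x,x'],\qquad xv-vx=x\cdot v,\qquad vw+wv=\kappa(v,w),\tag{1}$$
for $x,x'\in\mathfrak g$ and $v,w\in V$. It is a *quadratic Lie superalgebra* if the following Jacobi identities hold.

* **(A)** $\mathfrak g$ is a Lie algebra and $V$ is a $\mathfrak g$-module.
* **(B)** $x\cdot\kappa(v,w)=\kappa(x\cdot v,w)+\kappa(v,x\cdot w)$, for the adjoint action of $\mathfrak g$ on $T(\mathfrak g)$.
* **(C)** $\sum_{\rm cyc}b(v,w)\cdot u=0$, and $\sum_{\rm cyc}d^s(v,w)\cdot u=0$ for every $s$.

Cyclic sums run over the three cyclic permutations of $u,v,w$. Section 5 shows that (A)–(C) are exactly the generalised Jacobi identities (J1)–(J3) of [JRY].

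Filter $U$ by word length. The *homogeneous algebra* $U^h$, called $U(I_2)$ in [JRY], is obtained by setting the bracket, the action, $b$ and $a$ to zero in (1). There is a canonical surjection $U^h\to\operatorname{gr}U$. Given a total order on the $n+m$ generators, an *ordered monomial* is a weakly increasing word with no repeated odd letter.

> **Theorem.** Assume (A)–(C). For every total order on the generators, the ordered monomials form a basis of $U$ and a basis of $U^h$. The map $U^h\to\operatorname{gr}U$ is an isomorphism.

This is the main theorem of [JRY]. It appears there as Theorem 2.7 applied to these algebras, together with Lemmas 2.8 and 2.9 and Appendix A.1.

## 2. Earlier proofs, and what is new

The known routes to the theorem are of two kinds.

**Homological proofs.** Jarvis, Rudolph and Yates [JRY] construct a basis of $U^h$ by Serre's method and deduce that $U^h$ is Koszul from Priddy's theorem [Pr]. They then apply the deformation theorem of Braverman–Gaitsgory and Polishchuk–Positselski [BG, PP]. Yates and Jarvis [YJ, §2] replace the first step by a diamond lemma and keep the other two. One can also apply the theorem of Walton and Witherspoon [WW] to $\Lambda V\rtimes U(\mathfrak g)$; its proof uses Hochschild cohomology.

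**Rewriting proofs.** These are the simplest earlier proofs I know. The basis statement is a case of the PBW theorem of De Sole and Kac for non-linear Lie superalgebras [DK, Theorem 3.3], which rests on Jacobson's straightening argument. Alternatively, one can apply Bergman's diamond lemma [Be] directly to (1), as Khare [Kh] does for the analogous deformations of symmetric algebras. This takes an inductive confluence argument and the resolution of four kinds of overlap: $xxx$, $xxy$, $xyy$ and $yyy$. Repeated odd letters give further subcases.

**What is new** is the proof, whose core is formula (4) and the computation (6) below. It is simpler in three ways.

* No general PBW criterion is quoted or reproved. The only input is the classical PBW theorem for the Lie algebra $\mathfrak g$, and Section 4 obtains even that from the same computation.
* The module is built without ordering the generators, so there are no overlaps and no cases depending on relative position or repetition of letters.
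* The mixed identities $xxy$ and $xyy$ need no calculation. They only say that the spaces used are $\mathfrak g$-modules and the maps used are equivariant.

Unlike rewriting, the proof divides by integers and so uses characteristic zero. This is the setting of [JRY].

**Sources of the ideas.** Proving independence by constructing a module is standard. For Clifford algebras, the action on $\Lambda V$ is due to Chevalley [Ch]. Related basis-free constructions for ordinary Lie superalgebras appear in Deligne–Morgan [DM, §1.3.7] and Petracci [Pe]. Formula (4) is the usual homotopy from the Poincaré lemma. Removing an error term degree by degree with a Bianchi identity is familiar from Fedosov [Fe] and from the higher homotopies of Shamash and Eisenbud [Ei].

## 3. The proof

### A module for $U$

Let $P=\Lambda V\otimes U(\mathfrak g)$ be the tensor product of $\mathfrak g$-modules, where $\mathfrak g$ acts on $U(\mathfrak g)$ by left multiplication. Each $P_j=\Lambda^jV\otimes U(\mathfrak g)$ is a submodule, so $\kappa(v,w)$ acts on $P$ preserving every $P_j$. Write $P_{\le j}=P_0\oplus\dots\oplus P_j$.

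Call a linear map $Y:V\to\operatorname{End}P$ *admissible* if
$$[x,Y_v]=Y_{x\cdot v}\qquad\text{and}\qquad Y_v\,\omega\in v\wedge\omega+P_{\le j}\quad\text{for all }j\text{ and }\omega\in P_j.$$
Exterior multiplication, $Y_v\omega=v\wedge\omega$, is admissible. The *error* of an admissible $Y$ is
$$F(v,w)=Y_vY_w+Y_wY_v-\kappa(v,w).$$
It is symmetric in $v,w$. By (B), it is a $\mathfrak g$-equivariant map $V\otimes V\otimes P\to P$. It sends $P_j$ into $P_{\le j+1}$, because $v\wedge w+w\wedge v=0$.

The error also satisfies the Bianchi identity
$$\sum_{\rm cyc}\,[F(v,w),Y_u]=0.\tag{2}$$
Indeed, $\sum_{\rm cyc}[Y_vY_w+Y_wY_v,Y_u]=0$ holds for any operators. The Leibniz rule and $d^{rs}=d^{sr}$ give
$$[\kappa(v,w),Y_u]=\sum_s\big(x_s\,Y_{d^s(v,w)\cdot u}+Y_{d^s(v,w)\cdot u}\,x_s\big)+Y_{b(v,w)\cdot u},$$
and the cyclic sum of this expression vanishes by (C).

**Proposition.** *There is an admissible $Y$ with $F=0$. Hence $P$ is a $U$-module.*

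*Proof.* Suppose that $Y$ is admissible and $F$ vanishes on $P_{\le k-1}$, a vacuous condition for $k=0$. We correct $Y$ so that the error vanishes on $P_{\le k}$. Since $P=P_{\le m}$, this suffices.

Applying (2) to $\eta\in P_{k-1}$ gives
$$F(v,w)(u\wedge\eta)+F(w,u)(v\wedge\eta)+F(u,v)(w\wedge\eta)=0.\tag{3}$$
Define $G_v$ to be zero on $P_j$ for $j\ne k+1$, and on $P_{k+1}$ put
$$G_v(v_0\wedge\dots\wedge v_k\otimes h)=\frac1{k+2}\sum_{i=0}^k(-1)^iF(v,v_i)\,(v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_k\otimes h).\tag{4}$$
The right side is alternating in $v_0,\dots,v_k$, so $G$ is well defined. It is equivariant because $F$ is, and its values lie in $P_{\le k+1}$. Thus $Y'=Y-G$ is admissible.

For $\omega\in P_j$ with $j\le k$, we have $G_w\omega=0$ and $G_vY_w\omega=G_v(w\wedge\omega)$. So the error of $Y'$ satisfies
$$F'(v,w)\,\omega=F(v,w)\,\omega-G_v(w\wedge\omega)-G_w(v\wedge\omega).\tag{5}$$
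For $j<k$, all three terms on the right vanish.

For $j=k$, take $\omega=v_1\wedge\dots\wedge v_k\otimes h$. Let $\omega_i$ be $(-1)^{i-1}$ times this expression with $v_i$ omitted, so that $v_i\wedge\omega_i=\omega$. By (4), and then by (3) with $u=v_i$ and $\eta=\omega_i$,
$$
\begin{aligned}
(k+2)\big(G_v(w\wedge\omega)+G_w(v\wedge\omega)\big)
&=2F(v,w)\,\omega-\sum_{i=1}^k\big(F(v_i,v)(w\wedge\omega_i)+F(w,v_i)(v\wedge\omega_i)\big)\\
&=2F(v,w)\,\omega+\sum_{i=1}^kF(v,w)(v_i\wedge\omega_i)\\
&=(k+2)\,F(v,w)\,\omega.
\end{aligned}\tag{6}
$$
Hence (5) vanishes for $j=k$ too. ∎

### Deduction of the theorem

*Spanning.* Give even letters weight 1 and odd letters weight 2. Modulo words of smaller weight and no greater length, the relations (1) say that adjacent letters commute up to sign and that $y_p^2=0$. By induction on weight, for any order, the ordered monomials of length at most $N$ span $U_{\le N}$.

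*Independence.* First take the order $y_1<\dots<y_m<x_1<\dots<x_n$. An ordered monomial is then $y_{p_1}\cdots y_{p_k}h$, with $p_1<\dots<p_k$ and $h$ an ordered monomial in the even letters. In the module $P$,
$$y_{p_1}\cdots y_{p_k}h\,(1\otimes1)\in y_{p_1}\wedge\dots\wedge y_{p_k}\otimes h+P_{\le k-1}.$$
The monomials $h$ are independent in $U(\mathfrak g)$ by the classical PBW theorem. So these vectors are independent, and hence so are the ordered monomials in $U$.

Therefore $\dim U_{\le N}$ is the number of ordered monomials of length at most $N$. This number does not depend on the order, so for every order the spanning set above is a basis of $U_{\le N}$.

*The graded algebra.* The data defining $U^h$ satisfy (A)–(C) trivially, so the ordered monomials form a basis of $U^h$ as well. In each degree, $U^h\to\operatorname{gr}U$ therefore takes a basis to a basis. This proves the theorem. ∎

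**Remark.** Suppose that $x_r,x_s$ precede $y_p,y_q$ whenever $d^{rs}(y_p,y_q)\ne0$, as happens when all even letters come first. Then the relations of $U^h$ express each non-ordered word of length two through lexicographically smaller ordered words. So our basis is a PBW basis in Priddy's sense, which is the form stated in [JRY, Lemma 2.9]. A quadratic algebra with such a basis is Koszul [Pr, Theorem 5.3]. Thus Koszulness of $U^h$ is here a consequence of the theorem.

## 4. The classical theorem by the same computation

For completeness, we prove the one fact quoted in the proof: the ordered monomials in $U(\mathfrak g)$ are independent.

Take $P=S(\mathfrak g)$ and $P_j=S^j(\mathfrak g)$, and let $u,v,w$ range over $\mathfrak g$. Call $Y:\mathfrak g\to\operatorname{End}P$ admissible if $Y_v\omega\in v\omega+P_{\le j}$ for $\omega\in P_j$. Its error $F(v,w)=[Y_v,Y_w]-Y_{[v,w]}$ is skew and sends $P_j$ into $P_{\le j+1}$. The Jacobi identities in $\operatorname{End}P$ and in $\mathfrak g$ give
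$$\sum_{\rm cyc}[F(v,w),Y_u]=-\sum_{\rm cyc}F([v,w],u).$$
If $F$ vanishes on $P_{\le k-1}$, the right side kills $P_{k-1}$. So (3) holds with products in place of wedges.

Define $G$ and $\omega_i$ as before, but without signs. On $P_{\le k}$, the error of $Y-G$ is
$$F(v,w)\omega-\big(G_v(w\omega)-G_w(v\omega)\big).$$
Below degree $k$, every term vanishes. In degree $k$, the quantity $(k+2)\big(G_v(w\omega)-G_w(v\omega)\big)$ is given by the right side of (6) with products in place of wedges. So the new error vanishes on $P_{\le k}$.

Start from $Y_v\omega=v\omega$. Step $k$ changes $Y$ only on $P_{k+1}$, so the process stabilises in each degree and makes $S(\mathfrak g)$ a $\mathfrak g$-module. An ordered monomial sends $1$ to the same monomial in $S(\mathfrak g)$ plus terms of lower degree. Independence follows. ∎

## 5. The hypotheses agree with those of [JRY]

This section is not used in the proof. It confirms that (A)–(C) impose nothing extra, and in fact that they are necessary.

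Take any data as in Section 1, without assuming (A)–(C). Let $I\subset T_{\le2}(L)$ be the span of the relations (1), and let $I_2$ be its projection to $L\otimes L$. This projection is injective on $I$, so
$$I=\{\rho-\alpha(\rho)-\beta(\rho):\rho\in I_2\}$$
for linear maps $\alpha:I_2\to L$ and $\beta:I_2\to K$. For $\zeta\in(I_2\otimes L)\cap(L\otimes I_2)$, put
$$\sigma=(\alpha\otimes1-1\otimes\alpha)\zeta,\qquad \tau=(\beta\otimes1-1\otimes\beta)\zeta.$$
Conditions (J1)–(J3) say that $\sigma\in I_2$, $\alpha(\sigma)=-\tau$ and $\beta(\sigma)=0$. Together they say that $\sigma+\tau\in I$. The elements $\sigma+\tau$ are exactly the elements of $IL+LI$ of degree at most 2. Hence (J1)–(J3) amount to
$$(IL+LI)\cap T_{\le2}(L)\subset I.\tag{J}$$

**Claim.** *Conditions (A)–(C), bijectivity of $U^h\to\operatorname{gr}U$, and (J) are equivalent.*

*Proof.* The theorem shows that (A)–(C) imply bijectivity. Bijectivity gives $\dim U_{\le2}=\dim\big(T_{\le2}(L)/I\big)$, which implies (J).

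Now assume (J). In the rest of this proof, $[\,,]$ and $\{\,,\}$ denote commutators and anticommutators in $T(L)$, and $x\cdot x'$ denotes the given bracket on $\mathfrak g$. For $z\in L$, the expressions
$$[[x,x'],z]-[x,[x',z]]+[x',[x,z]],$$
$$[x,\{v,w\}]-\{[x,v],w\}-\{v,[x,w]\},\qquad \sum_{\rm cyc}[\{v,w\},u]$$
vanish identically. Apply (1) to the inner brackets and then to the outer ones. This shows that the following elements lie in $I+IL+LI$:
$$(x\cdot x')\cdot z-x\cdot(x'\cdot z)+x'\cdot(x\cdot z),$$
$$x\cdot\kappa(v,w)-\kappa(x\cdot v,w)-\kappa(v,x\cdot w),$$
$$\sum_{\rm cyc}\Big(\sum_s\{x_s,\,d^s(v,w)\cdot u\}+b(v,w)\cdot u\Big).$$
By (J), they lie in $I$. Each has a symmetric quadratic part with no component in $V\otimes V$, and by (1) the only such element of $I$ is zero. Their vanishing gives (A), (B) and (C), respectively. ∎

The coordinate list in equation (1) of [JRY] has misprints in its first and third lines. With these corrected, it is (A)–(C), except that it omits the invariance of the constant term $a$. That condition is contained in (J1)–(J3) and cannot be dropped. For example, take $\mathfrak g=Kx$, $V=Ky$, $x\cdot y=y$ and $\kappa(y,y)=1$. All the listed coordinate identities hold, but $0=[x,2y^2]=4y^2=2$ in $U$, so $U=0$.
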